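\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\aut{\mathcal A}
\newcommand\st[1]{\mathsf{#1}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\begin{document}
\title{Self-simulations and rational piecewise isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct a bijection of the unit square which cuts it into
  finitely many rational polygons and moves each of them by a rational
  rigid motion, and whose reachability problem is unsolvable. No
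  algorithm decides whether a rational point is periodic under this
  map, nor whether the orbit of a given square meets a fixed square.

  The classical universal maps of the plane reach their memory by
  expanding distances. Our map instead runs a reduced copy of itself,
  and keeps one tape cell at every scale. The construction puts no
  arithmetic condition on the angle of rotation, and works for all
  sufficiently small non-zero angles.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a subfield of $\R$, and identify the plane with $\C$. A
\emph{piecewise isometry} over $K$ is a bijection $T$ of the square
$[0,1)^2$, together with a partition of the square into finitely many
\emph{pieces}, such that every piece is defined by finitely many
linear inequalities (strict or not) with coefficients in $K$, and $T$
is given on every piece by a formula $z\mapsto uz+c$ with
$u,c\in K(i)$ and $|u|=1$. We call $T$ \emph{rational} if $K=\Q$.

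The \emph{reachability problem} for a rational map $T$ is to decide,
given rational points $z$ and $z'$, whether $T^n(z)=z'$ for some
$n\ge0$. In the \emph{periodicity problem} one is given $z$ alone, and
must decide whether its orbit is finite.

For piecewise \emph{affine} maps of the plane, reachability has been
known to be unsolvable since the work of Moore~\cite{moore} and of
Koiran, Cosnard and Garzon~\cite{kcg}. They write the two halves of a
Turing tape in the digits of the two coordinates, and move the head by
stretching one coordinate and shrinking the other. An isometry can do
neither, and indeed piecewise isometries have zero topological entropy,
by a theorem of Buzzi~\cite{buzzi}.

Rationality is a further serious constraint. If all the rotations $u$
occurring in a rational $T$ have finite order, then they lie in
$\{\pm1,\pm i\}$, denominators stay bounded along orbits, and every
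rational point is periodic. The same happens for rational interval
exchanges. The first case with any chance of being difficult is thus
that of the plane, with a rotation of infinite order such as
$(3+4i)/5$. We settle this case.

\begin{mainthm}\label{thm:main}
  There are a rational piecewise isometry $T$ and a rational square
  $V$ for which the following problems are unsolvable, and in fact
  complete among recursively enumerable problems:
  \begin{enumerate}
  \item the reachability problem;
  \item the periodicity problem;
  \item given a rational square $U$, decide whether $T^n(U)$ meets $V$
    for some $n\ge0$;
  \item given a rational square $U$, decide whether some positive
    power of $T$ is the identity on $U$.
  \end{enumerate}
\end{mainthm}

Squares are always half-open and parallel to the axes. It follows
from~(2) that no computable function of the denominator bounds the
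periods of the rational periodic points of $T$.

The map $T$ is a member of a one-parameter family, in which the angle
of rotation may be chosen freely. Fix a complete recursively
enumerable set $W\subseteq\{0,1\}^*$. Theorem~\ref{thm:main} is
deduced from the following description of some of the orbits.

\begin{mainthm}\label{thm:family}
  There are $\alpha_0>0$ and $d\in\N$ such that, for every
  $\alpha\in(0,\alpha_0]$, there exist a piecewise isometry $T_\alpha$
  over $\Q(\cos\alpha,\sin\alpha)$ with at most $d$ pieces, a rational
  square $V$, and for every word $w$ a square $U_w$ and a point
  $z_w\in U_w$, with the following properties.
  \begin{enumerate}
  \item The coordinates of $z_w$ and of the corners of $U_w$ are given
    by rational functions of $\cos\alpha$ which can be computed from
    $w$.
  \item If $w\in W$, then a positive power of $T_\alpha$ is the
    identity on $U_w$, and there is a subsquare of $U_w$, containing
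    $z_w$, all of whose points visit $V$.
  \item If $w\notin W$, then no point of $U_w$ visits $V$, and $z_w$
    is the only point of $U_w$ that is not periodic.
  \end{enumerate}
\end{mainthm}

In particular, problem~(3) of Theorem~\ref{thm:main} stays unsolvable
if sets of measure zero are neglected, so the phenomenon does not
depend on what the map does on the boundaries of its pieces.

\subsection{Maps with unsolvable reachability problem}
The closest earlier results that we know of are the following.
\begin{itemize}
\item Rational piecewise affine maps of the plane simulate Turing
  machines~\cite{kcg,moore}; Moore's maps may be taken invertible and
  area-preserving.
\item Reif, Tygar and Yoshida~\cite{rty} prove that ray tracing is
  unsolvable in various three-dimensional optical systems, which use
  curved, refracting or partially reflecting surfaces, or else
  irrational coefficients.
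\item Kari and Ollinger~\cite{ko} prove that periodicity is unsolvable
  for reversible counter machines, Turing machines and cellular
  automata.
\item In the opposite direction, Ghahremani, Kelmendi and
  Ouaknine~\cite{gko} solve the reachability problem for injective
  piecewise affine maps of the interval with two pieces.
\end{itemize}
If irrational coefficients and degenerate pieces are both permitted,
there is an easy way to compute with isometries: two irrational
rotations of the circle act as two counters, and a segment detects
when a counter vanishes. Such a computation is confined to a null set,
and has no rational counterpart, since rational translations of a torus
have finite order. We know of no earlier unsolvability result for
rational piecewise isometries of the plane.

The dynamics of piecewise isometries has been studied at length,
see for example~\cite{goetz}, mostly by renormalization: one finds a
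small copy of the map, or of another member of its family, as a first
return map. This has been carried out for special rotations of finite
order~\cite{akt} and for families of piecewise
translations~\cite{hooper}. Our maps also contain reduced copies of
themselves, but these are programmed into them.

\subsection{Billiards}
The billiard in a polygon is also made of finitely many isometries,
which act on lines instead of points. We do not know the answer to

\begin{question}
  Is there an algorithm that decides whether a given rational billiard
  trajectory, in a plane polygon with rational vertices, is periodic?
\end{question}

Our proof depends on undoing motions exactly. In a billiard every free
flight shears the space of lines in the same direction, and we see no
way of undoing that.

\subsection{Self-simulations}
We work with finite automata that carry a point of $\C$. They can
translate it by $\pm1$, turn it by a right angle, multiply it by
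$\omega^{\pm1}=e^{\pm i\alpha}$, and ask on which side of the real axis
it lies. If the point stays near a lattice, such an automaton is a
machine with two counters. It must also stay in a bounded region,
so these counters provide only a finite amount of memory.

More memory is found between the lattice points. Conjugating a unit
translation by the rotation gives translations by $\omega^{\pm1}$, and
hence by the real number
\[\delta=2-\omega-\omega^{-1}=|1-\omega|^2.\]
This takes eight moves, \emph{however small $\delta$ is}. An automaton
at position $v+\delta\zeta$, with $v$ a lattice point, can therefore
simulate a second automaton whose state is encoded in $v$ and whose
position is $\zeta$. By Kleene's recursion theorem the two automata can
be made equal. This use of self-reference comes from the cellular
automata of G\'acs~\cite{gacs} and the fixed-point tilings of Durand,
Romashchenko and Shen~\cite{drs}. In those works the simulation must be
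efficient enough to fit within the change of scale; here no estimate
of that kind is needed, because $\omega$ is chosen after the automaton.

\begin{proof}[Outline of the proof of Theorem~\ref{thm:family}]
  In \S\ref{ss:machines} we recall how reversible counter machines
  compute injective functions, and turn them into automata in the
  plane. In \S\ref{ss:staircase} we arrange the computation of a Turing
  machine as a sequence of longer and longer sweeps over its tape. In
  \S\ref{ss:interpreter} we build an automaton which simulates itself
  while holding one tape cell, and which lets this cell interact with
  the cell of the simulated copy.

  The automaton then runs an infinite tower of copies of itself, the
  $n$th one at scale $\delta^n$. We show in \S\ref{ss:tower} that every
  new copy sets off one sweep as it starts, so that the tower stops
  exactly when the Turing machine does. In \S\ref{ss:maps} we lay out
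  the states of the automaton side by side, and obtain $T_\alpha$.
\end{proof}

\section{Machines and automata}\label{ss:machines}

\subsection{Reversible counter machines}
A \emph{counter machine} is a finite directed graph, whose vertices are
called \emph{states} and whose edges carry labels $\st{inc}_x$,
$\st{dec}_x$, $\st{zero}_x$ or $\st{pos}_x$, where $x$ is one of
finitely many counters with values in $\N$. The first two labels add
$\pm1$ to $x$. The last two are \emph{tests}: they change nothing, and
the edge may be followed only if $x=0$, respectively $x>0$.

The machine is \emph{deterministic} if any two distinct edges with the
same source are labelled $\st{zero}_x$ and $\st{pos}_x$ for some $x$.
Its \emph{inverse} is obtained by reversing all edges and exchanging
$\st{inc}$ with $\st{dec}$. A machine is \emph{reversible} if it and
its inverse are deterministic. An \emph{entry} is a state without
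incoming edges, and an \emph{exit} is a state without outgoing edges.
Gluing an exit to an entry preserves reversibility.

\begin{exple}[Transfer]\label{ex:move}
  Take a state $u$, an edge $\st{zero}_x$ from an entry to $u$, an edge
  $\st{zero}_y$ from $u$ to an exit, and a cycle at $u$ labelled
  $\st{pos}_y,\st{dec}_y,\st{inc}_x,\st{pos}_x$. This machine is
  reversible, and takes $(x,y)=(0,n)$ to $(n,0)$. By incrementing a
  third counter along the cycle, and then transferring $x$ back to $y$,
  one copies $y$ into an empty counter.
\end{exple}

\begin{exple}[Division]
  For $k\ge1$, the machine $\st{Div}_k$ first transfers $x$ to $y$, and
  then follows an edge $\st{zero}_x$ to a state $r_0$. From each state
  $r_j$, with $0\le j<k$, an edge $\st{zero}_y$ leads to exit number
  $j$. For $j<k-1$ a path $\st{pos}_y,\st{dec}_y$ leads from $r_j$ to
  $r_{j+1}$, and a path $\st{pos}_y,\st{dec}_y,\st{inc}_x,\st{pos}_x$
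  leads from $r_{k-1}$ to $r_0$. This machine is reversible, and on
  input $(kn+j,0)$ it reaches exit $j$ with counters $(n,0)$. Its
  inverse, which has $k$ entries and one exit, is written $\st{Mul}_k$.
\end{exple}

The next lemma combines results of Bennett~\cite{bennett} and
Morita~\cite{morita:counter}. We repeat their arguments to obtain the
exact form that we need.

\begin{lem}\label{lem:block}
  Let $I,O$ be non-empty finite sets. From programs for partial
  computable functions $f\colon I\times\N\to O\times\N$ and
  $g\colon O\times\N\to I\times\N$ one can compute a reversible machine
  with two counters, with entries indexed by $I$ and exits indexed by
  $O$ (and possibly others), such that the following holds. Whenever
  $f(j,n)=(o,n')$ and $g(o,n')=(j,n)$, the machine runs from entry $j$
  with counters $(2^n,0)$ to exit $o$ with counters $(2^{n'},0)$.
\end{lem}
\begin{proof}
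  We first allow any number of counters, and keep $n$ and $n'$
  themselves in the first one. By beginning with $\st{Mul}_{|I|}$ and
  ending with $\st{Div}_{|O|}$, we may assume that $f,g$ are partial
  functions on $\N$.

  Compute a deterministic counter machine for $f$, running from an
  entry to an exit~\cite{minsky}, and add two new counters. If a state
  $u$ has $k\ge2$ incoming edges, redirect them to the entries of a
  fresh copy of $\st{Mul}_k$ that acts on the new counters and has $u$
  as its exit. The resulting machine is reversible. Run it, copy its
  output into a further counter, and run its inverse. This takes
  $(n,0)$ to $(n,f(n))$, all remaining counters being empty at the
  beginning and at the end. In the same way we get a machine taking
  $(0,n')$ to $(g(n'),n')$. The first machine, followed by the inverse
  of the second and by a transfer, takes $(n,0)$ to $(n',0)$.

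  To reduce to two counters, represent the values $c_1,c_2,\dots$ by
  $(2^{c_1}3^{c_2}\cdots,0)$. Consider the counter attached to a prime
  $p$. An increment is replaced by $\st{Mul}_p$, entered at $0$, and a
  decrement by $\st{Div}_p$, left at $0$. For tests, take
  $\st{Div}_p$, glue its exit $0$ to entry $0$ of a copy of
  $\st{Mul}_p$, and glue its other exits to the corresponding entries
  of a second copy. This reversible machine restores the counters, and
  has two exits, reached according to whether or not $p$ divides the
  first counter. Attach a copy of it after every state that has
  outgoing tests, and an inverse copy before every state that has
  incoming tests. Finally replace each test edge by a gluing of the
  corresponding exit and entry.
\end{proof}

\subsection{Plane automata}
Let $\omega\in\C$ have modulus $1$. We use seven \emph{letters}, each
acting as a partial map of $\C$. Five of them are the \emph{motions}
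\[E^{\pm1}\colon z\mapsto z\pm1,\qquad J\colon z\mapsto iz,\qquad
  R^{\pm1}\colon z\mapsto\omega^{\pm1}z,\]
and two are the \emph{tests} $H_+$ and $H_-$, which are the
restrictions of the identity to $\{\im z\ge0\}$ and to $\{\im z<0\}$.
Sequences of letters are always listed in the order in which they are
applied.

\begin{defn}
  A \emph{plane automaton} is a finite directed graph, with edges
  labelled by letters, in which any two distinct edges with the same
  source or the same target are labelled $H_+$ and $H_-$. A
  \emph{configuration} is a pair $(q,z)$ of a state and a
  \emph{position} $z\in\C$. An edge from $q$ to $q'$ labelled $X$
  gives a \emph{step} from $(q,z)$ to $(q',X(z))$ whenever $X(z)$ is
  defined.
\end{defn}

Steps define an injective partial map on configurations. The graph
does not involve $\omega$, though the steps do.

\begin{lem}\label{lem:plane}
  From a reversible machine with two counters one can compute a plane
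  automaton that contains its states, keeps its entries and exits as
  such, and does not use $R^{\pm1}$, with the following property. If the
  machine runs from $q$ with counters $(x,y)$ to $q'$ with counters
  $(x',y')$, then for all $\varepsilon\in\C$ with $|\varepsilon|<2$ the
  automaton runs from $(q,4(x+iy)+\varepsilon)$ to
  $(q',4(x'+iy')+\varepsilon)$, along a path independent of
  $\varepsilon$.
\end{lem}
\begin{proof}
  Every map $z\mapsto i^kz+c$ with $c\in\Z[i]$ is a composition of
  letters $E^{\pm1}$ and $J$. Replace increments and decrements by
  paths that translate by $\pm4$ or $\pm4i$. Put $g_x(z)=i(z-2)$ and
  $g_y(z)=z-2i$. If a state $q$ has outgoing tests of a counter $c$, add
  a path performing $g_c$ from $q$ to a new state $q^{\mathrm{out}}$; if
  it has incoming tests of $c$, add a path performing $g_c^{-1}$ from a
  new state $q^{\mathrm{in}}$ to $q$. Replace an edge $\st{pos}_c$,
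  respectively $\st{zero}_c$, from $q$ to $r$ by an edge $H_+$,
  respectively $H_-$, from $q^{\mathrm{out}}$ to $r^{\mathrm{in}}$. At
  $z=4(x+iy)+\varepsilon$, the number $\im g_c(z)$ differs from $4c-2$
  by less than $2$, so it is positive if $c>0$ and negative if $c=0$.
\end{proof}

\section{The staircase}\label{ss:staircase}

Reversible Turing machines are universal, by work of
Lecerf~\cite{lecerf} and Bennett~\cite{bennett}, and a single one-sided
tape suffices; see~\cite[Chapter~5]{morita:book}. We use this fact in
the following form. There are finite sets $P$ and $\Gamma$, a blank
symbol $\square\in\Gamma$, an injective partial map
$\tau\colon P\times\Gamma\to P\times\Gamma$, and a map
$\mu\colon P\to\{\pm1\}$. In state $p$ the head moves by $\mu(p)$ and
reads a symbol $b$. If $\tau(p,b)=(p',b')$, it writes $b'$ and enters
state $p'$; if $\tau(p,b)$ is undefined, the machine halts. From a word
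$w$ one computes an initial tape, indexed by $\N$ and almost everywhere
blank. The head starts on cell $0$, first moves to the right, and never
returns to cell $0$. The machine halts if and only if $w\in W$. (A
stationary move can be replaced by a move to the right and one to the
left, so excluding these loses nothing.)

Put $\Sigma=\Gamma\sqcup(P\times\Gamma)$. A symbol $h=(p,a)$ denotes a
cell that contains $a$ and carries the head in state $p$. If
$h=\tau(p',a')$, we put $\nu(h)=\mu(p')$; this is the direction in which
the head was travelling when it arrived. Define a partial map
$\pi\colon\Sigma^2\to\Sigma^2$ as follows, for $a,b\in\Gamma$ and
$h=(p,a)$:
\begin{align*}
  \pi(a,b)&=(a,b),\\
  \pi(h,b)&=(a,\tau(p,b)) &&\text{if }\mu(p)=+1,\\
  \pi(b,h)&=(\tau(p,b),a) &&\text{if }\mu(p)=-1,\\
  \pi(h,b)&=(h,b) &&\text{if }\mu(p)=-1\text{ and }\nu(h)=+1,\\
  \pi(b,h)&=(b,h) &&\text{if }\mu(p)=+1\text{ and }\nu(h)=-1.
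\end{align*}
The map $\pi$ is injective. Indeed each line is injective, and two lines
that leave the head on the same side are distinguished by the value of
$\nu$ on the resulting head symbol.

Given $w$, let $s_0,s_1,\dots\in\Sigma$ be the initial contents of the
cells. \emph{Gate $n$}, for $n\ge1$, applies $\pi$ to the cells $n-1$ and
$n$. \emph{Sweep $t$}, for $t\ge0$, applies the gates
$t,t-1,\dots,1$ in this order. The \emph{staircase} of $w$ performs the
sweeps $0,1,2,\dots$ in succession, and is \emph{blocked} if it meets a
pair on which $\pi$ is undefined.

\begin{lem}\label{lem:staircase}
  The staircase of $w$ is blocked if and only if $w\in W$.
\end{lem}
\begin{proof}
  Gates that do not touch the head do nothing, and sweep $1$ attempts
  the first move of the machine. A cell $n\ge1$ is touched alternately
  by the gates $n$ and $n+1$. So when the head has arrived in a cell
  through one gate, the next gate to touch it lies on the other side. If
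  the head is to go on in the same direction, this gate attempts the
  move. Otherwise one of the last two lines in the definition of $\pi$
  applies, nothing changes, and the following gate that touches the head
  attempts the move. The staircase thus attempts all the moves of the
  machine in order, and is blocked precisely when $\tau$ is undefined.
\end{proof}

We record what happens to one cell. Suppose that $t\ge n$ and that sweep
$t$ is completed. For $n\ge1$, let $x_n(t)\in\Sigma^2$ consist of the
contents of cell $n$ just before and just after gate $n$ of sweep $t$.
Let $x_0(t)=(a,a)$, where $a$ is the content of cell $0$ after sweep
$t$. Then $x_n(n)$ begins with $s_n$, and $x_n(t)$ ends with the content
of cell $n$ after sweep $t$. For $t>n$ we have
\begin{equation}\label{eq:gate}
  x_n(t-1)=(*,s),\quad x_n(t)=(s',*),\quad x_{n+1}(t)=(a,a')
  \quad\Longrightarrow\quad\pi(s,a)=(s',a').
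\end{equation}

\section{The interpreter}\label{ss:interpreter}

We construct a plane automaton $\aut$ that simulates itself. It consists
of a \emph{core}, supplied by Lemmas~\ref{lem:block}
and~\ref{lem:plane}, and of some \emph{wires}. The core does the
bookkeeping, and the wires act on the simulated position.

\subsection{The wires}\label{ss:wires}
The following list names the entries $I$ and exits $O$ of the core, and
describes the wires. All inner states of wires are new. Throughout,
$\sigma$ ranges over $\{\pm1\}$.

\begin{enumerate}
\item[(W1)] From an exit $\st{out}(E^\sigma)$ to an entry
  $\st{in}(E^\sigma)$ runs a path
  \[E^\sigma,\ E^\sigma,\ R,\ E^{-\sigma},\ R^{-1},\ R^{-1},\
    E^{-\sigma},\ R.\]
  It translates by $\sigma(2-\omega^{-1}-\omega)=\sigma\delta$.
\item[(W2)] From an exit $\st{out}(J)$ to an entry $\st{in}(J)$ runs an
  edge $J$, followed by the automaton that Lemma~\ref{lem:plane}
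  associates with the transfer $(0,n)\mapsto(n,0)$ of
  Example~\ref{ex:move}.
\item[(W3)] Three single edges, labelled $R^\sigma$, $R^{-\sigma}$ and
  $R^\sigma$, lead respectively from an exit $\st{out}(R^\sigma)$ to an
  entry $\st{in}_1^\sigma$, from an exit $\st{out}_1^\sigma$ to an entry
  $\st{in}_2^\sigma$, and from an exit $\st{out}_2^\sigma$ to an entry
  $\st{in}(R^\sigma)$.
\item[(W4)] Edges $H_\pm$ lead from an exit $\st{test}$ to entries
  $\st{seen}_\pm$, and from exits $\st{forget}_\pm$ to one entry, which
  is written both $\st{in}(H_+)$ and $\st{in}(H_-)$.
\item[(W5)] From a state $\st{new}$, which has no incoming edge, a path
  leads to an entry $\st{blank}$. It checks that the position belongs to
  \[D=\{z:3\le\re z<5,\ -1\le\im z<1\}.\]
  Namely, using $E^{\pm1}$ and $J$ it moves $z$ successively to $z+i$,
  $z-i$, $i(z-3)$ and $i(z-5)$, where it passes the tests $H_+$, $H_-$,
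  $H_+$ and $H_-$ respectively, and then moves back to $z$. At each of
  the four tests, the opposite test leads to a new state without
  outgoing edges, called a \emph{dead end}.
\item[(W6)] There are also an entry $\st{load}$, exits $\st{halt}$ and
  $\st{fail}$, and for every $a\in\Sigma$ an exit $\st{ask}_a$ and an
  entry $\st{ans}_a$. No wire is attached to these.
\end{enumerate}

Whatever the core, the result is a plane automaton. A \emph{run} of it is
a finite sequence of configurations, in which each is obtained from the
previous one by a step or by a jump from some $(\st{ask}_a,z)$ to some
$(\st{ans}_b,z)$. Such a jump is called an \emph{exchange $(a,b)$}.
Informally, the automaton hands its tape cell to whoever is running it,
and gets it back modified.

\subsection{The table}
Let $\aut$ be any automaton obtained in this way. Number its states by
natural numbers, with $\st{new}=0$, and number $\Sigma$ by
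$0,\dots,|\Sigma|-1$, with $\square=0$. For a state $q$ and a symbol $s$
put $[q,s]=|\Sigma|q+s$, and define $\rho(q,s)\in I\times\N$ by
\[\rho(q,s)=\begin{cases}
    (\st{in}(X),[q,s]) & \text{if $q$ has an incoming edge labelled $X$},\\
    (\st{ans}_s,[q,\square]) & \text{if $q$ has no incoming edge}.
  \end{cases}\]
The map $\rho$ is well defined and injective. The pair $\rho(q,s)$ will
mean that the simulated automaton is in state $q$ and that the
simulating one holds the symbol $s$.

The \emph{table} of $\aut$ is the partial map
$f_\aut\colon I\times\N\to O\times\N$, with finite domain, defined as
follows. It sends $\rho(q,s)$ to
\begin{enumerate}
\item[(T1)] $(\st{out}(X),[q',s])$, if an edge labelled by a motion $X$
  leads from $q$ to $q'$;
\item[(T2)] $(\st{test},[q,s])$, if $q$ has an outgoing test;
\item[(T3)] $(\st{ask}_{s'},[\st{ans}_{a'},\square])$, if $q=\st{ask}_a$
  and $\pi(s,a)=(s',a')$;
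\item[(T4)] $(\st{halt},[q,s])$, if $q=\st{halt}$, or if $q=\st{ask}_a$
  and $\pi(s,a)$ is undefined;
\item[(T5)] $(\st{fail},[q,s])$, if $q$ is any other state without
  outgoing edges.
\end{enumerate}
Its remaining values are
\begin{enumerate}
\item[(T6)] $(\st{in}_1^\sigma,n)\mapsto(\st{out}_1^\sigma,n+1)$ and
  $(\st{in}_2^\sigma,n+1)\mapsto(\st{out}_2^\sigma,n)$, for all $n$ of
  the form $[q,s]$;
\item[(T7)] $(\st{seen}_\pm,[q,s])\mapsto(\st{forget}_\pm,[q',s])$, if an
  edge $H_\pm$ leads from $q$ to $q'$;
\item[(T8)] $(\st{blank},[\st{new},\square])\mapsto
  (\st{ask}_\square,[\st{new},\square])$, and
  $(\st{load},[q,s])\mapsto(\st{ask}_s,[q,\square])$ for
  $q\in\{\st{load},\st{new}\}$ and $(q,s)\neq(\st{new},\square)$.
\end{enumerate}

The table is injective. In (T1) and (T7), the target and label of an
edge determine its source. In (T3) we use the injectivity of $\pi$, and
the other rules are plainly injective. Different rules use different
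exits, except for (T3) and (T8), and these encode different states in the
second coordinate.

\begin{prop}\label{prop:fixed}
  There is an automaton $\aut$, wired as in \S\ref{ss:wires}, whose core
  is obtained through Lemmas~\ref{lem:block} and~\ref{lem:plane} from
  programs for $f_\aut$ and $f_\aut^{-1}$.
\end{prop}
\begin{proof}
  Regard every index $e\in\N$ as describing a pair $(f_e,g_e)$ of partial
  computable functions of the types in Lemma~\ref{lem:block}. The two
  lemmas compute a core from $e$, whether or not $f_e$ and $g_e$ are
  inverse to each other; adding the wires gives an automaton $\aut_e$.
  The finite table $f_{\aut_e}$ is computed from the graph $\aut_e$.
  There is therefore a total computable function $h$ such that $h(e)$
  describes the pair $(f_{\aut_e},f_{\aut_e}^{-1})$. Kleene's recursion
  theorem~\cite[\S11.2]{rogers} provides an $e$ such that $e$ and $h(e)$
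  describe the same pair. Take $\aut=\aut_e$.
\end{proof}

\subsection{Choosing the angle}
We fix this automaton $\aut$, noting that $\omega$ played no role in its
construction. Put $v(n)=4\cdot2^n$, and abbreviate $v([q,s])$ to
$v[q,s]$. If $f_\aut(j,n)=(o,n')$ and $|\varepsilon|<2$, then the core
runs
\begin{equation}\label{eq:core}
  \text{from}\quad(j,v(n)+\varepsilon)\quad\text{to}\quad
  (o,v(n')+\varepsilon).
\end{equation}
Only finitely many paths occur here, and they do not involve $\omega$.
The same is true of the runs through (W2) that start at a position
$v[q,s]+\varepsilon$ with $|\varepsilon|<2$. Choose an integer $B$ such
that all these runs stay in $\{|z|\le B-4\}$, and such that (W5) has at
most $B-6$ edges. From now on $\omega=e^{i\alpha}$ is any number with
\begin{equation}\label{eq:omega}
  0<|1-\omega|\le\frac1{10B},\qquad\text{so that}\qquad
  0<\delta B\le\frac1{100}.
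\end{equation}

Call a run \emph{confined} if all its positions satisfy $|z|\le B$. Call
a position $\zeta$ \emph{admissible} if $\delta|\zeta|\le3/2$, and a run
admissible if all its positions are. Confined runs are admissible.

\subsection{Simulating one step}
If $\rho(q,s)=(j,n)$, define the configuration
\[\Phi(q,\zeta;s)=(j,v(n)+\delta\zeta).\]

\begin{prop}\label{prop:step}
  Suppose that $\aut$ has a step from $(q,\zeta)$ to $(q',\zeta')$, with
  $\zeta$ admissible. Then for every $s\in\Sigma$ there is a confined run
  without exchanges from $\Phi(q,\zeta;s)$ to $\Phi(q',\zeta';s)$, whose
  length is bounded by a constant depending only on $\aut$.
\end{prop}
\begin{proof}
  Let $X$ be the label of the step. Put $\varepsilon=\delta\zeta$ and
  $v=v[q',s]$, so that $|\varepsilon|\le3/2$ and $v\le B$. We must reach
  the configuration $(\st{in}(X),v+\delta\zeta')$. If $X$ is a motion,
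  then (T1) and~\eqref{eq:core} first bring us to
  $(\st{out}(X),v+\varepsilon)$.

  If $X=E^\sigma$, the wire (W1) leads to the position
  $v+\varepsilon+\sigma\delta=v+\delta(\zeta+\sigma)$, and on the way
  increases the modulus by at most $4$.

  If $X=J$, the first edge of (W2) leads to $iv+i\varepsilon$, and the
  transfer then leads to $v+i\varepsilon$.

  If $X=R^\sigma$, write $\eta=\omega^\sigma$. Rotating the simulated
  position also displaces the lattice point $v$, and we compensate by
  rotating backwards at $2v$. The three edges of (W3), alternating with
  the two rules of (T6), produce the positions
  \begin{alignat*}{2}
    v+\varepsilon&\longmapsto\eta v+\eta\varepsilon
      &&=v+\varepsilon_1,\\
    2v+\varepsilon_1&\longmapsto(1+\eta^{-1})v+\varepsilon
      &&=2v+\varepsilon_2,\\
    v+\varepsilon_2&\longmapsto v+\eta\varepsilon,
  \end{alignat*}
  where $\varepsilon_1=\eta\varepsilon+(\eta-1)v$ and
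  $\varepsilon_2=\varepsilon+(\eta^{-1}-1)v$. By~\eqref{eq:omega} both
  have modulus at most $3/2+1/10<2$, so~\eqref{eq:core} does apply between
  consecutive lines.

  Finally let $X=H_\pm$. By (T2) we reach
  $(\st{test},v[q,s]+\varepsilon)$. The imaginary part of the position is
  $\delta\im\zeta$, so (W4) leads to $\st{seen}_\pm$. By (T7) we reach
  $(\st{forget}_\pm,v+\varepsilon)$. The imaginary part is unchanged, so
  the edge to $\st{in}(H_\pm)$ can be followed.

  In each case we crossed the core at most three times, and the run is
  confined by the choice of $B$.
\end{proof}

\section{The tower}\label{ss:tower}

Fix a word $w$, with initial cells $s_0,s_1,\dots$ as in
\S\ref{ss:staircase}, and let $m\ge1$ be such that $s_{m-1}$ is the last
symbol different from $\square$. The copy of $\aut$ at level $n$ will
start in the state
\[q_n=\st{load}\quad\text{if }n<m,\qquad
  q_n=\st{new}\quad\text{if }n\ge m.\]
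For $z\in\C$, define its successive magnifications by $z_0=z$ and
\[z_n=v[q_{n+1},s_n]+\delta z_{n+1}.\]
For $n\ge m$ this reads $z_n=4+\delta z_{n+1}$. Put
\[U'_w=\{z\in\C:z_m\in D\}.\]
This is a square of side $2\delta^m$. The \emph{height} of $z\in U'_w$ is
the least $k>m$ with $z_k\notin D$, or $\infty$ if there is none.

Since $4+\delta D\subset D$, the points of height greater than a given
$t\ge m$ form the square $\{z:z_t\in D\}$. These squares have exactly one
point in common, namely the point $z'_w$ whose $m$th magnification is
$4/(1-\delta)$.

We now fix $z\in U'_w$, of height $k$. Then
\begin{equation}\label{eq:small}
  \delta|z_{n+1}|\le\sqrt2\qquad\text{for all }n<k.
\end{equation}
For $n\ge m$ this holds because $z_n\in D$. For $n<m$ it holds because
$|z_m|\le6$, and therefore $|z_{m}|,\dots,|z_0|\le B$ by descending
induction.

\begin{lem}\label{lem:start}
  For $n<k$ there is a confined run of bounded length, without exchanges,
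  from $(q_n,z_n)$ to the state $\st{ask}_{s_n}$. If it is followed by an
  exchange $(s_n,s)$, it ends at $\Phi(q_{n+1},z_{n+1};s)$.
\end{lem}
\begin{proof}
  If $n\ge m$, then $z_n\in D$, so (W5) leads to $(\st{blank},z_n)$. In
  all cases (T8), \eqref{eq:core} and~\eqref{eq:small} then lead to
  $(\st{ask}_{s_n},v[q_{n+1},\square]+\delta z_{n+1})$. The last claim
  holds because $q_{n+1}$ has no incoming edge.
\end{proof}

Suppose that the sweeps before sweep $t$ are completed, and let $n\le t$.
An \emph{$(n,t)$-run} is an admissible run that starts at $(q_n,z_n)$ and
whose exchanges are exactly $x_n(n),\dots,x_n(t-1)$, in this order. In
particular a $(t,t)$-run has no exchanges.

\begin{lem}\label{lem:lower}
  Let $n<t$ and $n<k$, and let $\gamma$ be an $(n+1,t)$-run that ends at
  $(q,\zeta)$. Then there is a confined $(n,t)$-run that ends at
  $\Phi(q,\zeta;s)$, where $s$ is the content of cell $n$ after sweep
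  $t-1$. Its length is at most $C(|\gamma|+1)$, with $C$ depending only on
  $\aut$.
\end{lem}
\begin{proof}
  Begin with the run of Lemma~\ref{lem:start}, followed by the exchange
  $x_n(n)$. We are now at $\Phi(q_{n+1},z_{n+1};s)$, with $s$ the content
  of cell $n$ after sweep $n$. Then go along $\gamma$, replacing each step
  by the run of Proposition~\ref{prop:step}.

  When $\gamma$ makes an exchange $x_{n+1}(r)=(a,a')$, at a position
  $\xi$, we are by induction at $\Phi(\st{ask}_a,\xi;s)$, with $s$ the
  content of cell $n$ after sweep $r-1$. Write $x_n(r)=(s',s'')$. Then
  $\pi(s,a)=(s',a')$ by~\eqref{eq:gate}, so (T3) leads to
  \[(\st{ask}_{s'},v[\st{ans}_{a'},\square]+\delta\xi).\]
  Make the exchange $x_n(r)$. As $\st{ans}_{a'}$ has no incoming edge, we
  arrive at $\Phi(\st{ans}_{a'},\xi;s'')$, and $s''$ is the content of
  cell $n$ after sweep $r$.
\end{proof}

The bottom copy has nobody to exchange with, and gets its own cell back.
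Let $F$ be the partial map on configurations that consists of all the
steps of $\aut$ and of the jumps $(\st{ask}_a,z)\mapsto(\st{ans}_a,z)$.
It is injective, and every $(0,t)$-run is an initial segment of the
$F$-orbit of $(\st{load},z)$.

\begin{prop}\label{prop:orbit}
  Let $z\in U'_w$ have height $k$. All positions in the $F$-orbit of
  $(\st{load},z)$ have modulus at most $B$, and the following hold.
  \begin{enumerate}
  \item If the staircase is blocked in a sweep $t<k$, the orbit ends in
    the state $\st{halt}$, after a time bounded in terms of $t$.
  \item If $k<\infty$ and all sweeps $t<k$ are completed, the orbit ends
    in the state $\st{fail}$, after a time bounded in terms of $k$.
  \item If $k=\infty$ and the staircase is never blocked, the orbit is
    defined for all time.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $t<k$, and suppose that the sweeps before $t$ are completed. We
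  claim that if $n\le t$ and the gates $t,\dots,n+1$ of sweep $t$ succeed,
  then some confined $(n,t)$-run ends in the state $\st{ask}_a$, where $a$
  is the content of cell $n$ after these gates.

  For $n=t$ this is Lemma~\ref{lem:start}. If the claim holds for $n+1$,
  with the symbol $a$, then Lemma~\ref{lem:lower} gives an $(n,t)$-run
  ending at some $\Phi(\st{ask}_a,\zeta;s)$, where $\zeta$ is admissible
  and $(s,a)$ is the pair to which gate $n+1$ of sweep $t$ is applied. If
  $\pi(s,a)=(s',a')$, then (T3) extends the run to $\st{ask}_{s'}$. This
  proves the claim by descending induction.

  In case (3), the claim gives a confined $(0,t)$-run for every $t$, and
  such a run has length at least $t$.

  In case (1), let $n+1$ be the gate that fails. As above we get a
  confined $(n,t)$-run ending at $\Phi(\st{ask}_a,\zeta;s)$, but now
  $\pi(s,a)$ is undefined, so (T4) extends the run to $\st{halt}$.
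  Applying Lemma~\ref{lem:lower} and (T4) another $n$ times gives a
  confined $(0,t)$-run that ends in $\st{halt}$.

  In case (2), we have $q_k=\st{new}$ and $z_k\notin D$, so the run from
  $(q_k,z_k)$ through (W5) reaches a dead end. By~\eqref{eq:omega}
  and~\eqref{eq:small}, its positions $\zeta$ satisfy
  \[\delta|\zeta|\le\delta(|z_k|+B)\le\sqrt2+\tfrac1{100}<\tfrac32,\]
  so it is a $(k,k)$-run. Applying Lemma~\ref{lem:lower} and (T5) $k$
  times gives a confined $(0,k)$-run that ends in $\st{fail}$.

  The map $F$ is undefined in the states $\st{halt}$ and $\st{fail}$, and
  the bounds on time follow from the bound in Lemma~\ref{lem:lower}.
\end{proof}

\section{From automata to piecewise isometries}\label{ss:maps}

It remains to turn $F$ into a bijection of a square. We use a standard
device of reversible computing, see~\cite{ko}: when the automaton cannot
go on, it starts running backwards.

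\begin{proof}[Proof of Theorem~\ref{thm:family}]
  Put $\alpha_0=1/(10B)$, so that~\eqref{eq:omega} holds for
  $0<\alpha\le\alpha_0$. Let $Q$ be the set of states of $\aut$, let
  $S=[-B-1,B+1)^2$, and restrict $F$ to those configurations in
  $Q\times S$ whose image also lies in $Q\times S$. Define $T_\alpha$ on
  $(Q\times S)\times\{+,-\}$ by
  \[T_\alpha(c,\pm)=\begin{cases}
      (F^{\pm1}(c),\pm) & \text{if $F^{\pm1}(c)$ is defined},\\
      (c,\mp) & \text{otherwise}.
    \end{cases}\]
  Since $F$ is injective, $T_\alpha$ is a bijection. Each of the $2|Q|$
  copies of $S$ is cut by a bounded number of lines, defined over
  $K=\Q(\cos\alpha,\sin\alpha)$, into pieces on which $T_\alpha$ is a
  rigid motion over $K$. Place these copies in a square array, let
  $T_\alpha$ be the identity on the unused squares of the array, and
  rescale to $[0,1)^2$. We obtain a piecewise isometry over $K$, with a
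  number of pieces bounded independently of $\alpha$.

  Let $V$ be the square $\{\st{halt}\}\times S\times\{+\}$, and put
  \[U_w=\{\st{load}\}\times U'_w\times\{+\},\qquad
    z_w=(\st{load},z'_w,+).\]
  Property (1) follows from the definitions in \S\ref{ss:tower}, since
  $\delta=2-2\cos\alpha$.

  By Proposition~\ref{prop:orbit}, restricting $F$ to $Q\times S$ does not
  affect the orbit of $(\st{load},z)$ for $z\in U'_w$. This configuration
  has no preimage under $F$, so its $F$-orbit has no repetitions. If that
  orbit is defined for all time, then $(\st{load},z,+)$ is not periodic.
  If it consists of $\ell$ configurations, then $T_\alpha$ traverses it
  forwards and then backwards, and $(\st{load},z,+)$ has period $2\ell$.
  In either case $V$ is visited if and only if the $F$-orbit ends in
  $\st{halt}$.

  Suppose that $w\in W$. By Lemma~\ref{lem:staircase} the staircase is
  blocked in some sweep $t$. Points of height greater than $t$ fall under
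  case (1) of Proposition~\ref{prop:orbit}, and the others fall under case
  (2) with $k\le t$. The periods of the points of $U_w$ are therefore
  bounded, and the points of height greater than $\max(t,m)$ form a
  subsquare that contains $z_w$ and all of whose points visit $V$.

  Suppose that $w\notin W$. Then the staircase is never blocked, so $z'_w$
  falls under case (3), and every other point of $U'_w$ under case (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose an integer $N$ so large that $e^{i\alpha}=(N+i)/(N-i)$ has
  $0<\alpha\le\alpha_0$, and put $T=T_\alpha$. This map is rational, and
  $z_w$ and $U_w$ are rational and computable from $w$. By
  Theorem~\ref{thm:family}, each of the following is equivalent to
  $w\in W$: the point $T^{-1}(z_w)$ is reachable from $z_w$; the point
  $z_w$ is periodic; some $T^n(U_w)$ meets $V$; some positive power of $T$
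  is the identity on $U_w$. Hence $W$ reduces to each of the four problems.
  They are all recursively enumerable, because the pieces and motions of
  $T^n$ can be computed from $n$.
\end{proof}

\end{document}
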